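# A short proof that A ≀ ℤᵈ is an automaton group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a finitely generated abelian group with torsion subgroup $B$. Dantas, Santos and Sidki proved that $A\wr\mathbb Z^d$ is generated by a finite automaton on $2|B|+4$ letters, and on four letters if $B=0$. We give a one-page proof from the definitions, by writing the action down in a single formula. The proof needs only $|B|+2$ letters. A separate argument shows that this number cannot be lowered in general. Together these results answer the two numbered questions of their paper.

## 1. Introduction

Let $X$ be a finite alphabet, $X^*$ the tree of finite words, and $\varepsilon$ the empty word. An *automaton* over $X$ is a finite set $S$ of permutations of $X^*$, each fixing $\varepsilon$, with the following property. For each $s\in S$ and $x\in X$ there are a letter $s(x)$ and a *state* $s|_x\in S$ such that

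$$s(xw)=s(x)\,s|_x(w)\qquad\text{for all }w\in X^*.$$

The group $\langle S\rangle$ is an *automaton group of degree* $|X|$. By the rules $(gh)|_x=g|_{h(x)}h|_x$ and $g^{-1}|_x=(g|_{g^{-1}(x)})^{-1}$, these are exactly the finitely generated, state-closed, finite-state groups of tree automorphisms, which is the definition used in [DSS]. Transitivity on $X$ is not required. All wreath products are restricted.

### Previous results

The central theorem of Dantas, Santos and Sidki, which contains their result on $\mathbb Z\wr\mathbb Z$, is the following.

> **Theorem** ([DSS, Theorem C, with Propositions 3.1 and 5.1]). Let $A$ be a finitely generated abelian group with torsion subgroup $B$. Then $A\wr\mathbb Z^d$ is an automaton group of degree $2|B|+4$. For $A=\mathbb Z^l$ the degree can be reduced to $4$, and to $3$ if also $d=1$. The group $\mathbb Z\wr\mathbb Z$ is generated by an automaton with three states and three letters.

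Earlier, Brunner and Sidki [BrS] had found finite-state actions of $\mathbb Z^l\wr\mathbb Z^d$ that are not state-closed. Bartholdi and Sidki [BaS, Proposition 6.1] had treated finite $A$, in degree $2|A|$. Dantas and Sidki [DS, Theorem 1] had shown that for infinite $A$ no faithful state-closed action of $A\wr\mathbb Z^d$ is transitive on the letters.

The proof in [DSS] has four parts:

1. Build tree actions recursively from families of virtual endomorphisms, and identify the kernel as a "core".
2. Define three virtual endomorphisms of $\mathbb Z^l\wr\mathbb Z^d$, show that their core is trivial by a descent on polynomials, and choose transversals to obtain finitely many states.
3. Invoke [BaS] for $B\wr\mathbb Z^d$.
4. Combine the two actions by a concatenation proposition.

Dantas, Oliveira and Santos [DOS, Theorem B] and Almeida, Dantas and de Oliveira-Tosti [ADO, Theorem A] have since extended the construction to permutational wreath products. They replace the polynomial descent by a minimal-support argument, and their construction for $A=\mathbb Z$ gives degree $3$ for $\mathbb Z\wr\mathbb Z^d$. They keep the core criterion, the separate treatments of finite and infinite lamp groups, and the concatenation.

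### What is new

**Theorem 1.** *Let $d\ge1$, $l\ge 0$ and $A=\mathbb Z^l\oplus B$, where $B$ is a finite abelian group generated by $r\ge0$ elements. Let $B$ act faithfully on a nonempty finite set $\Omega$. Then $A\wr\mathbb Z^d$ is generated by an automaton with $|\Omega|+2$ letters and at most $d+l+r+1$ states.*

Take for $\Omega$ the regular $B$-set with any number of fixed points added. Then $A\wr\mathbb Z^d$ is an automaton group of **every degree $m\ge|B|+2$**. Thus Theorem 1 contains every assertion of the theorem quoted above. It also gives degree $3$ for all the groups $\mathbb Z^l\wr\mathbb Z^d$, which answers [DSS, Question 1] affirmatively.

The main contribution is the proof, which is all of Section 2. It treats every $A$ at once and quotes no results. It uses no virtual endomorphisms, cores, transversals, minimal counterexamples or concatenation. The idea is to cut a word just before its first non-binary letter. The binary prefix records a position in a finite quotient of $\mathbb Z^d$, and the lamps at that position act on the rest of the word.

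Several ingredients are known:

- Summing lamps over cosets is the idea behind Gruenberg's proof that these groups are residually finite [Gr].
- The action of $\mathbb Z^d$ on binary words is a standard adding machine; see [NS].
- Placing the lamp generators along a ray comes from the tree-wreathing of [BrS].
- Cycling through the coordinates of $\mathbb Z^l$ is also done in [DSS]. For $\mathbb Z\wr\mathbb Z$ we recover exactly their automaton.

Section 3, which is not needed for Theorem 1, shows that the construction is optimal in a family of cases.

**Theorem 2.** *Let $q>1$ be a prime power, and suppose that $l\ge1$ or $d\ge2$. Then the least degree of $(\mathbb Z^l\oplus C_q)\wr\mathbb Z^d$ as an automaton group is $q+2$.*

In particular, $C_2\wr\mathbb Z^2$ has no faithful finite-state, state-closed action of degree $3$. This answers [DSS, Question 2] negatively. I know of no earlier answer to either question.

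## 2. Proof of Theorem 1

### Coordinates on words

Identify $\mathbb Z^d$ with the additive group of the ring $Q=\mathbb Z[\theta]/(\theta^d-2)$, which has basis $1,\theta,\dots,\theta^{d-1}$. Multiplication by $\theta$ sends this basis to $\theta,\dots,\theta^{d-1},2$. So every element of $Q$ is uniquely $x+\theta y$ with $x\in\{0,1\}$ and $y\in Q$. Iterating, we see that

$$x_0x_1\cdots x_{n-1}\longmapsto x_0+x_1\theta+\dots+x_{n-1}\theta^{n-1}$$

identifies the binary words of length $n$ with $Q_n=Q/\theta^nQ$. Since $\theta^{dk}Q=2^kQ$,

$$\text{any two distinct elements of $Q$ are distinct in $Q_n$ for all large $n$.}\tag{1}$$

Let $X=\{0,1\}\sqcup\Omega$. Call a word a *tail* if it is empty or begins with a letter of $\Omega$. Every word is uniquely a binary word followed by a tail. We write it as a pair $(u,z)$, where $u\in Q_n$ for some $n\ge0$ and $z$ is a tail. By (1), the permutation

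$$t(u,z)=(u+1,z)$$

of $X^*$ has infinite order.

### The action

Regard $\mathbb Z^l$ as the group of integer sequences $k=(k_n)_{n\ge0}$ of period $l$ (only the zero sequence if $l=0$). For each $n\ge0$, define an action $\rho_n$ of $A$ on tails by fixing $\varepsilon$ and setting

$$\rho_n(k,b)(\omega w)=(b\omega)\,t^{k_n}(w)\qquad(\omega\in\Omega,\ w\in X^*).$$

Since $B$ is faithful on the nonempty set $\Omega$, $t$ has infinite order and $k$ is periodic,

$$\text{if $a\in A$ and $\rho_n(a)$ is trivial for all large $n$, then $a=0$.}\tag{2}$$

The group $G=A\wr Q$ consists of the pairs $(f,v)$, with $f\colon Q\to A$ finitely supported and $v\in Q$. The product is

$$(f,v)(f',v')=\bigl(f+f'(\,\cdot-v),\ v+v'\bigr).$$

For a coset $u\in Q_n$, put $f[u]=\sum_{y\in u}f(y)$. Define

$$\boxed{(f,v)\cdot(u,z)=\bigl(u+v,\ \rho_n(f[u+v])\,z\bigr)\qquad(u\in Q_n).}\tag{3}$$

This is an action of $G$ on $X^*$. Indeed, $(0,0)$ acts trivially, and applying first $(f',v')$ and then $(f,v)$ gives

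$$\bigl(u+v+v',\ \rho_n(f[u+v+v']+f'[u+v'])\,z\bigr),$$

which is also what their product gives.

### The action is faithful

Suppose that $(f,v)$ acts trivially. The first coordinate of (3) shows that $v$ vanishes in every $Q_n$, so $v=0$ by (1).

Now fix $y\in Q$. By (1), for all large $n$ the coset $u=y+\theta^nQ$ contains no point of the support of $f$ except possibly $y$. For these $n$ we have $f[u]=f(y)$, so the second coordinate of (3) shows that $\rho_n(f(y))$ is trivial. By (2), $f(y)=0$. Hence $f=0$.

### The generators form an automaton

The group $G$ has the following standard generators, whose actions we read off from (3).

- For $0\le i<d$, the translation $t_i=(0,\theta^i)$. It adds $\theta^i$ to the binary prefix. In particular $t_0=t$.
- For $0\le j<l$, the lamp $a_j$ supported at $0\in Q$ whose value is the indicator sequence of the class $j$ modulo $l$. It sends $0^n\omega w$ to $0^n\omega\,t_0(w)$ when $n\equiv j\pmod l$, and fixes all other words.
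- For each of the $r$ generators $b$ of $B$, the lamp $\hat b$ supported at $0\in Q$ with value $b$. It sends $0^n\omega w$ to $0^n(b\omega)w$ for every $n\ge0$, and fixes all other words.

Separating the first letter gives the following table, for all $w\in X^*$ and $\omega\in\Omega$.

| $s$ | $s(0w)$ | $s(1w)$ | $s(\omega w)$ |
|---|---|---|---|
| $t_0$ | $1\,w$ | $0\,t_{d-1}(w)$ | $\omega\,w$ |
| $t_i\ \ (0<i<d)$ | $0\,t_{i-1}(w)$ | $1\,t_{i-1}(w)$ | $\omega\,w$ |
| $a_0$ (if $l>0$) | $0\,a_{l-1}(w)$ | $1\,w$ | $\omega\,t_0(w)$ |
| $a_j\ \ (0<j<l)$ | $0\,a_{j-1}(w)$ | $1\,w$ | $\omega\,w$ |
| $\hat b$ | $0\,\hat b(w)$ | $1\,w$ | $(b\omega)\,w$ |

The first two rows are addition in base $\theta$, with the carry $1+1=\theta\cdot\theta^{d-1}$. The table shows that these $d+l+r$ generators, together with the identity, form an automaton over $X$. Since the action is faithful, the group it generates is $G$. ∎

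**Example.** For $l=d=1$, $B=0$ and $\Omega=\{2\}$, the table reads $t_0=(e,t_0,e)(0\,1)$ and $a_0=(a_0,e,t_0)$ in wreath notation. This is the three-state automaton for $\mathbb Z\wr\mathbb Z$ in [DSS, Diagram 1].

## 3. Optimality: proof of Theorem 2

Theorem 1 gives degree $q+2$. For the lower bound, let $q$ be a power of the prime $p$. Suppose that $G=(\mathbb Z^l\oplus C_q)\wr\mathbb Z^d$ is generated by an automaton $S$ over an alphabet $X$ with $|X|\le q+1$.

For $x\in X$, let $G_x$ be the stabiliser of $x$, and let $\phi_x\colon G_x\to G$ be the homomorphism $g\mapsto g|_x$. Induction on the length of words gives:

$$\text{if $K\le G$ fixes every letter and $\phi_x(K)\subseteq K$ for all $x$, then $K$ is trivial.}\tag{4}$$

We shall find a nontrivial such $K$.

The elements of finite order in $G$ form the normal subgroup $T=\bigoplus_{\mathbb Z^d}C_q$. Those of order dividing $p$ form the subgroup $V=\{\tau^{q/p}:\tau\in T\}$. Clearly $\phi_x(V\cap G_x)\subseteq V$, so by (4) the group $V$ moves some letter. Hence some $\tau\in T$ has a cycle of length $q$ on $X$.

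The $T$-orbits on $X$ have $p$-power size, and $q+1$ is not a power of $p$. So this cycle is a whole $T$-orbit, and at most one letter lies outside it. The group $G$ permutes the $T$-orbits. Since their sizes differ, it preserves each of them. Therefore

$$G=TG_x\qquad\text{for every }x\in X.\tag{5}$$

### The case $l\ge1$

The derived subgroup $G'$ lies in the abelian base group, which we write additively. By (5), $G'\subseteq (G_x)'+T$. Since $qT=0$, the subgroup $K=qG'$ equals $q(G_x)'$ for every $x$. So $K$ fixes every letter, and $\phi_x(K)\subseteq qG'=K$.

But $K$ is nontrivial, since the commutator of a lamp of infinite order with a nonzero translation has infinite order. This contradicts (4).

### The case $l=0$ and $d\ge2$

Write $g\mapsto\bar g$ for the projection $G\to G/T=\mathbb Z^d$. Each $\phi_x$ sends torsion elements to torsion elements. By (5) it therefore induces an endomorphism $M_x$ of $\mathbb Z^d$, with

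$$\overline{\phi_x(g)}=M_x\bar g\qquad(g\in G_x).$$

**The $M_x$ generate a finite monoid.** Let $s\in S$ and $x_1,\dots,x_n\in X$. Choose $N\ge1$ such that $s^N$ fixes the word $x_1\cdots x_n$. The state of $s^N$ at this word is $\phi_{x_n}\cdots\phi_{x_1}(s^N)$, and it is a product of $N$ elements of $S$. Projecting to $\mathbb Z^d$ and dividing by $N$ gives

$$\|M_{x_n}\cdots M_{x_1}\bar s\|\le\max_{s'\in S}\|\overline{s'}\|.$$

The vectors $\bar s$ generate $\mathbb Z^d$, so there are only finitely many products $M_{x_n}\cdots M_{x_1}$. In particular, the injective maps among the $M_x$ generate a finite group $\Gamma$ of automorphisms of $\mathbb Z^d$.

**An invariant ideal.** Identify $V$ with the unique factorisation domain $R=\mathbb F_p[y_1^{\pm1},\dots,y_d^{\pm1}]$, so that conjugation by $g$ is multiplication by the monomial $y^{\bar g}$. Extend each $M_x$ to a ring endomorphism of $R$ by $y^v\mapsto y^{M_xv}$.

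The elements of $V$ that fix every letter form an ideal $I$ of finite index. So, for some $m\ge1$, the ideal $I$ contains the coprime elements $\alpha=y_1^m-1$ and $\beta=y_2^m-1$. Each $\phi_x$ restricts to an additive map $I\to R$. Conjugating by elements of $G_x$ and using (5), we get

$$\phi_x(\lambda\mu)=M_x(\lambda)\,\phi_x(\mu)\qquad(\lambda\in R,\ \mu\in I).\tag{6}$$

There are two kinds of letters $x$.

- If $M_x$ is not injective, choose $0\ne\lambda_x\in R$ with $M_x(\lambda_x)=0$. Then $\phi_x(\lambda_xI)=0$ by (6).
- If $M_x$ is injective, it lies in $\Gamma$ and is an automorphism of $R$. By (6),
$$M_x(\alpha)\,\phi_x(\mu)=\phi_x(\alpha\mu)=M_x(\mu)\,\phi_x(\alpha)\qquad(\mu\in I).$$
Taking $\mu=\beta$ and using coprimality, we find $\phi_x(\alpha)=c_xM_x(\alpha)$ for some $c_x\in R$. Cancelling $M_x(\alpha)$ then gives $\phi_x(\mu)=c_xM_x(\mu)$ for all $\mu\in I$.

Let $h$ be the product of $\alpha$ and all the chosen $\lambda_x$. Let $K$ be the ideal generated by $\prod_{\gamma\in\Gamma}\gamma(h)$. Then $K$ is nonzero, $\Gamma$-invariant and contained in $hR\subseteq I$.

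For a letter of the first kind, $K\subseteq\lambda_xI$, so $\phi_x(K)=0$. For a letter of the second kind, $\phi_x(K)=c_xM_x(K)\subseteq K$. This contradicts (4). ∎

**Remarks.** The hypothesis of Theorem 2 is needed, because $C_q\wr\mathbb Z$ is an automaton group of degree $q$ [SS]. Degree $3$ is also optimal for $\mathbb Z^l\wr\mathbb Z^d$ with $l\ge1$. Indeed, a nontrivial state-closed group on two letters is transitive on them, which the theorem of [DS] quoted in the introduction rules out.

## References

[ADO] M. R. Almeida, A. C. Dantas and A. S. de Oliveira-Tosti, *On the self-similarity of permutational wreath products and their embedding into finitely presented simple groups*, arXiv:2609.01868 (2026).

[BaS] L. Bartholdi and S. N. Sidki, *Self-similar products of groups*, Groups Geom. Dyn. 14 (2020), 107–115.

[BrS] A. M. Brunner and S. N. Sidki, *Wreath operations in the group of automorphisms of the binary tree*, J. Algebra 257 (2002), 51–64.

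[DOS] A. C. Dantas, J. R. Oliveira and T. M. G. Santos, *On wreath product occurring as subgroup of automata group*, arXiv:2405.16678 (2024).

[DS] A. C. Dantas and S. N. Sidki, *On self-similarity of wreath products of abelian groups*, Groups Geom. Dyn. 12 (2018), 1061–1068.

[DSS] A. C. Dantas, T. M. G. Santos and S. N. Sidki, *Intransitive self-similar groups*, J. Algebra 567 (2021), 564–581. Numbering follows the preprint arXiv:2004.08941.

[Gr] K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. (3) 7 (1957), 29–62.

[NS] V. Nekrashevych and S. Sidki, *Automorphisms of the binary tree: state-closed subgroups and dynamics of 1/2-endomorphisms*, in: Groups: Topological, Combinatorial and Arithmetic Aspects, London Math. Soc. Lecture Note Ser. 311 (2004), 375–404.

[SS] P. V. Silva and B. Steinberg, *On a class of automata groups generalizing lamplighter groups*, Internat. J. Algebra Comput. 15 (2005), 1213–1234.
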